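\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\KK{{\mathbb K}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{char}
\numberwithin{equation}{section}

\title{Khovanskii-Finiteness, Wronskians, and Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and Wrobel characterized homogeneously Khovanskii-finite almost toric varieties by the normality of a Veronese subring. We give a short proof of both directions that uses only textbook algebra and convexity. It needs no reduction to curves, Newton-Okounkov volumes, or polyhedral divisors, and it shows that one very general valuation decides the question. We also recover their reduction theorem and their two theorems on rational curves.
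\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and Motivation}
Fix an algebraically closed field $\KK$ and a finitely generated $\KK$-domain $R$, graded by a lattice $M$. A valuation $\nu$ of $R$ is \emph{Khovanskii-finite} if its semigroup of values $S(R,\nu)$ is finitely generated. Such valuations of full rank are the standard source of toric degenerations \cite{anderson}. One calls $R$, or $\Spec R$, \emph{homogeneously Khovanskii-finite} if all of its homogeneous valuations of full rank have this property; see \S\ref{sec:prelim} for the terminology.

The first case beyond toric varieties is that of \emph{almost toric varieties}. These are the rational varieties $X$, normal or not, on which a torus of dimension $\dim X-1$ acts faithfully. N.~Ilten and C.~Manon proved that the normal affine ones are homogeneously Khovanskii-finite \cite[Theorem 5.4]{IM}. N.~Ilten and M.~Wrobel then showed that, up to Veronese subrings, there are no others \cite{IW}. Our purpose is to give a direct proof of this characterization.

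\subsection{Results}
For an integer $\lambda\geq 1$, write $R(\lambda M)=\bigoplus_{u\in\lambda M}R_u$. The main statement is \cite[Theorem 1.2]{IW}:

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro1}
Let $\KK$ be uncountable of characteristic zero, and let $\Spec R$ be almost toric with $R_0=\KK$. Then $R$ is homogeneously Khovanskii-finite precisely when $R(\lambda M)$ is normal for some $\lambda\geq 1$.
\end{theorem}

The valuations in question are indexed by the points $Q\in\PP^1$. If $R$ is normal, we move the zeros of a homogeneous element into a fixed finite set, without leaving $R$ or changing the value. Gordan's lemma then gives finite generation. Conversely, for very general $Q$, Wronskians show that the value semigroup is
\[
\{(u,j)\in M\times\ZZ\ |\ 0\leq j<\dim R_u\}.
\]
If a semigroup of this shape is finitely generated, then Cramer's rule shows that it contains every lattice point of its cone lying over a suitable $\lambda M$. This leaves no room for new integral elements in those degrees.

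We also obtain \cite[Theorems 1.3 and 1.4]{IW}. The first is a special case of Theorem \ref{thm:intro1}, and the second is a count of five parameters against six conditions.

\begin{theorem}[See Corollary \ref{cor:smooth} and Theorem \ref{thm:plane}]\label{thm:intro2}
Let $R$ be the homogeneous coordinate ring of an integral projective rational curve $Y$ in characteristic zero.
\begin{enumerate}
\item For uncountable $\KK$, the ring $R$ is homogeneously Khovanskii-finite precisely when $Y$ is smooth.
\item If $Y$ is very general among rational plane curves of degree $d\geq4$, then no full rank homogeneous valuation of $R$ is Khovanskii-finite.
\end{enumerate}
\end{theorem}

\subsection{Connections to Earlier Work}
The only earlier proof of Theorem \ref{thm:intro1} known to us is that of \cite{IW}. For one direction it quotes the theorem of Ilten and Manon. For the other, it restricts to rays of the weight cone and treats the resulting curves using the volume formula for Newton-Okounkov bodies \cite{KK}. It then reassembles the rays by means of a polyhedral divisor \cite{AH} and a smooth subdivision. We use none of these steps, and we assume no result of \cite{IM} or \cite{IW}.

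Several ideas do come from those papers. Lemma \ref{lem:points} is the classification of valuations in \cite[Proposition 5.1]{IM}. The monomials in the proof of Proposition \ref{prop:normal} are essentially the semi-canonical generators of \cite{IM}, which are constructed there from a polyhedral divisor. Discarding countably many points of $\PP^1$ is the idea of \cite[Theorem 3.9]{IW}. Our proof of Theorem \ref{thm:plane} starts by rederiving half of the criterion \cite[Theorem 3.5]{IW}. Roots of unity appear for a nodal cubic in \cite[Example 3.12]{IW}, and Ilten and Mokhtar \cite{IMo} study curves of arithmetic genus two, including those with two nodes.

The remaining ingredients are classical: a linear series on a curve has finitely many inflection points, a linear program has a basic optimal solution, and the powers of an integral element have a common denominator.

\subsection{Organization}
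In \S\ref{sec:val} we fix notation and prove two short lemmas. For completeness we also include there the reduction theorem \cite[Theorem 1.1]{IW}, which is not used later. Theorem \ref{thm:intro1} is proved in \S\ref{sec:at}, and Theorem \ref{thm:intro2} in \S\ref{sec:curves}.

\section{Valuations and Gradings}\label{sec:val}

\subsection{Preliminaries}\label{sec:prelim}
We assume that the degrees occurring in $R$ generate $M$, that is, that the torus acts faithfully. Inverting all nonzero homogeneous elements of $R$ gives a Laurent polynomial ring $F[M]=\bigoplus_{u\in M}F\chi^u$, where $F$ is the field of fractions of degree zero.

A valuation $\nu$ is always trivial on $\KK^*$, takes values in a totally ordered lattice $\Gamma$, and is extended to $\Frac R$. We put $S(R,\nu)=\nu(R\setminus\{0\})$ and assume that this set generates $\Gamma$. The valuation has \emph{full rank} if $\Gamma$ has rank $\dim R$. It is \emph{homogeneous} if the value of each element is the least value of its homogeneous components. In that case every value is attained by a homogeneous element.

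We write $\cone(S)$ for the set of nonnegative real combinations of elements of $S$, with no closure taken. Gordan's lemma is used in the following standard form; compare \cite[Chapter 2]{BG} and \cite[Lemma 2.11]{IW}.

\begin{lemma}\label{lem:gordan}
Let $S$ be a submonoid of a lattice. Every rational point of $\cone(S)$ has a positive integer multiple in $S$. Moreover, $S$ is finitely generated if and only if $\cone(S)$ is polyhedral.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem, a point of $\cone(S)$ is a positive combination of linearly independent elements of $S$. If the point is rational, so are the coefficients.

If $\cone(S)$ is polyhedral, it is generated by some $s_1,\ldots,s_m\in S$. Its lattice points are covered by the translates of $S'=\sum\ZZ_{\geq0}s_i$ by the finitely many lattice points of $\sum[0,1]s_i$. So $\KK[S]$ is a submodule of a finite module over the noetherian ring $\KK[S']$, and $S$ is finitely generated. The converse is immediate.
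\end{proof}

\subsection{Veronese Subalgebras}\label{sec:veronese}
The ring $R$ is finite over the subalgebra generated by the $\lambda$th powers of its homogeneous generators. The intermediate ring $R(\lambda M)$ is therefore finitely generated. Since $a/b=ab^{\lambda-1}/b^\lambda$, inverting its nonzero homogeneous elements gives $F[\lambda M]$. For homogeneous $\nu$ we have
\[
\lambda\, S(R,\nu)\subseteq S(R(\lambda M),\nu)\subseteq S(R,\nu),
\]
so the two value semigroups generate the same cone. By Lemma \ref{lem:gordan}, $\nu$ is Khovanskii-finite for $R$ if and only if it is so for $R(\lambda M)$.

The reduction theorem is a similar application of Lemma \ref{lem:gordan}, and here we only condense the argument of \cite{IW}. Suppose that a linear map $\pi\colon\Gamma_\RR\to M_\RR$ sends the value of each homogeneous element to its degree. Such a map exists whenever $\nu$ is homogeneous of full rank. Indeed, $\nu(F^*)$ has rank at most $\operatorname{trdeg}F=\dim R-\operatorname{rank}M$, so the surjection $M\to\Gamma/\nu(F^*)$, $u\mapsto\nu(\chi^u)$, is then an isomorphism. For a cone $\tau\subseteq M_\RR$, put $R_\tau=\bigoplus_{u\in\tau\cap M}R_u$.

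\begin{theorem}[{\cite[Theorem 1.1]{IW}}]\label{thm:rays}
Let $\nu$ be homogeneous with $\pi$ as above, and suppose that the closure $C$ of $\cone(S(R,\nu))$ is a pointed polyhedral cone. Then $S(R,\nu)$ is finitely generated if and only if, for the image $\tau=\pi(\rho)$ of each extremal ray $\rho$ of $C$, the semigroup $S(R_\tau,\nu)$ is finitely generated and its cone has closure $C\cap\pi^{-1}(\tau)$.
\end{theorem}
\begin{proof}
Put $S=S(R,\nu)$, so that $S(R_\tau,\nu)=S\cap\pi^{-1}(\tau)$. By Lemma \ref{lem:gordan}, the two conditions on $\tau$ together say that
\[
\cone(S\cap\pi^{-1}(\tau))=C\cap\pi^{-1}(\tau).
\]
If $S$ is finitely generated, the right side is generated by rational points of $\cone(S)$. These have multiples in $S$, so equality holds. Conversely, the equalities put every $\rho$ inside $\cone(S)$, so $\cone(S)=C$ is polyhedral.
\end{proof}

\noindent Pointedness, which is implicit in \cite{IW}, only ensures that the extremal rays generate $C$. The proof applies equally to any family of rational rays generating a polyhedral $C$.

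\subsection{Integral Elements}
The next observation takes the place of the comparison of degrees and volumes in \cite[\S2.3]{IW}.

\begin{lemma}\label{lem:integral}
Let $\nu$ be Khovanskii-finite for $R$. If $0\neq x\in\Frac R$ is integral over $R$, then $\nu(x)\in\cone(S(R,\nu))$.
\end{lemma}
\begin{proof}
As $R[x]$ is a finite $R$-module, some nonzero $c\in R$ satisfies $cx^k\in R$ for all $k\geq1$. So the cone contains $\nu(x)+\nu(c)/k$ for all $k$. It is polyhedral, hence closed.
\end{proof}

\section{Almost Toric Varieties}\label{sec:at}

In this section $\Spec R$ is almost toric. Then $F$ has transcendence degree one and lies in a purely transcendental extension of $\KK$, so $F=\KK(t)$ by L\"uroth's theorem. Thus
\[
R=\bigoplus_{u\in M}V_u\,\chi^u,\qquad V_u\subseteq\KK(t).
\]
Choose a total group order on $M$ and order $M\times\ZZ$ lexicographically. Each $Q\in\PP^1$ defines a full rank homogeneous valuation with $\nu_Q(f\chi^u)=(u,\ord_Qf)$. We put $S_Q=S(R,\nu_Q)$.

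\begin{lemma}\label{lem:points}
If $\nu$ is homogeneous of full rank, then $S(R,\nu)\cong S_Q$ for some $Q\in\PP^1$.
\end{lemma}
\begin{proof}
The valuation rings of $\KK(t)$ containing $\KK$ are $\KK(t)$ and the local rings of the points of $\PP^1$. So there are $Q\in\PP^1$ and $\gamma\in\Gamma$ with $\nu(f)=(\ord_Qf)\gamma$ for $f\in\KK(t)^*$. The homomorphism $M\times\ZZ\to\Gamma$, $(u,j)\mapsto\nu(\chi^u)+j\gamma$, maps $S_Q$ onto $S(R,\nu)$. It is injective because $\nu$ has full rank.
\end{proof}

We begin with the theorem of Ilten and Manon.

\begin{proposition}\label{prop:normal}
If $R$ is normal, then $S_Q$ is finitely generated for every $Q\in\PP^1$.
\end{proposition}
\begin{proof}
Choose the coordinate $t$ so that $Q=\infty$. Let $f_1\chi^{u_1},\ldots,f_m\chi^{u_m}$ be nonzero generators of $R$, and let $A\subset\KK$ consist of $0$ and the zeros and poles in $\KK$ of the $f_i$. The elements $\chi^u$ for $u\in M$ and $t-a$ for $a\in A$ generate a multiplicative group $G\cong M\times\ZZ^A$.

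Since $R$ is normal, it is cut out in $\Frac R$ by the inequalities $v\geq0$, where $v$ runs over the valuations of its height one primes \cite[Theorem 11.5]{matsumura}. Only finitely many of these $v$ are nonzero on the finitely generated group $G$. So $G\cap R$ is the set of lattice points of a rational polyhedral cone, and is a finitely generated monoid. It remains to show that $\nu_\infty(G\cap R)=S_\infty$.

A nonzero $x\in R_u$ is a polynomial in the generators, so $x/\chi^u$ has no poles in $\KK\setminus A$. Up to a scalar, we can therefore write
\[
x=g\cdot(t-b_1)\cdots(t-b_n),\qquad g\in G,\quad b_k\in\KK\setminus A.
\]
The element $y=gt^n\in G$ has $\nu_\infty(y)=\nu_\infty(x)$. We check that $v(y)\geq0$ for each $v$.

If $v(t-b_k)\leq v(t)$ for all $k$, then $v(y)\geq v(x)\geq0$. Otherwise $v(t-b)>v(t)$ for some $b\notin A$. Then $v(t)=v(b)=0$, so $v(t-b)>0$, and hence $v(t-a)=v(b-a)=0$ for all $a\in A$. It follows that $v(y)=v(\chi^u)$ and that $v(\chi^{u_i})=v(f_i\chi^{u_i})\geq0$ for all $i$. As $u$ is a nonnegative combination of the $u_i$, we again get $v(y)\geq 0$.
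\end{proof}

For the converse we need just one point $Q$.

\begin{lemma}\label{lem:wronski}
Suppose that $R_0=\KK$ and $\Char\KK=0$. For all $Q$ outside a countable subset of $\PP^1$,
\begin{equation}\label{eq:shape}
S_Q=\{(u,j)\in M\times\ZZ\ |\ 0\leq j<\dim V_u\}.
\end{equation}
\end{lemma}
\begin{proof}
Each $R_u$ is finite-dimensional: finitely many of its elements generate the ideal $R_uR$, and these span $R_u$ over $R_0=\KK$. Let $g_1,\ldots,g_n$ be a basis of $V_u\neq0$. In characteristic zero, the Wronskian $\det(g_i^{(j-1)})_{1\leq i,j\leq n}$ is a nonzero rational function. If $Q\in\KK$ is neither a zero of it nor a pole of any $g_i$, then Taylor expansion
\[
V_u\longrightarrow\KK[[t-Q]]/(t-Q)^n
\]
is an isomorphism. The orders at $Q$ of the nonzero elements of $V_u$ are then exactly $0,\ldots,n-1$. We have excluded finitely many points for each of the countably many $u$.
\end{proof}

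\begin{proposition}\label{prop:converse}
Suppose that $R_0=\KK$, and that $S_Q$ is finitely generated for one point $Q$ satisfying \eqref{eq:shape}. Then $R(\lambda M)$ is normal for some $\lambda\geq1$.
\end{proposition}
\begin{proof}
Let $s_i=(u_i,j_i)$ be finitely many generators of $S_Q$, and let $C=\cone(S_Q)$. Fix a basis of $M$, and let $\lambda\geq1$ be divisible by all nonzero minors, of every size, of the matrix with columns $u_i$. We claim that
\begin{equation}\label{eq:saturated}
C\cap(\lambda M\times\ZZ)\subseteq S_Q.
\end{equation}

Let $(u,j)$ belong to the left side; note that $j\geq0$ by \eqref{eq:shape}. Since $R_0=\KK$, Lemma \ref{lem:gordan} shows that $(0,1)\notin C$. As $C$ is a closed cone, it therefore has a highest point $p=(u,h)$ over $u$. By Carath\'eodory's theorem,
\[
p=\sum_{i\in I}a_is_i
\]
with all $a_i>0$ and with the $s_i$, $i\in I$, linearly independent. The span of these $s_i$ does not contain $(0,1)$, for otherwise a small change of the $a_i$ would move $p$ upwards inside $C$. Hence the $u_i$, $i\in I$, are linearly independent as well. Cramer's rule, applied to $\sum_{i\in I}a_iu_i=u\in\lambda M$, now shows that the $a_i$ are integers. So $p\in S_Q$. Since $0\leq j\leq h$, \eqref{eq:shape} gives $(u,j)\in S_Q$, proving the claim.

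The normalization of $R(\lambda M)$ is its integral closure in the normal ring $\KK(t)[\lambda M]$, and is therefore graded \cite[Theorem 2.3.2]{HS}. Let $W\chi^u$ be its piece of degree $u\in\lambda M$, and put $n=\dim V_u$. For $0\neq f\in W$, Lemma \ref{lem:integral} gives $(u,\ord_Qf)\in C$. By \eqref{eq:saturated} and \eqref{eq:shape}, we get $0\leq\ord_Qf<n$. An element of $W$ is thus determined by its first $n$ Taylor coefficients at $Q$, so $\dim W\leq n$. Since $W\supseteq V_u$, the two spaces are equal.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\KK$ be uncountable of characteristic zero, and let $\Spec R$ be almost toric with $R_0=\KK$. The following are equivalent:
\begin{enumerate}
\item $R$ is homogeneously Khovanskii-finite.
\item $\nu_Q$ is Khovanskii-finite for some $Q$ satisfying \eqref{eq:shape}.
\item $R(\lambda M)$ is normal for some $\lambda\geq1$.
\end{enumerate}
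\end{theorem}
\begin{proof}
As $\KK$ is uncountable, Lemma \ref{lem:wronski} provides a point satisfying \eqref{eq:shape}, so (1) implies (2). Proposition \ref{prop:converse} shows that (2) implies (3). Given (3), Proposition \ref{prop:normal} applies to the $\lambda M$-graded ring $R(\lambda M)$. So every $\nu_Q$ is Khovanskii-finite for $R(\lambda M)$, and hence for $R$ by \S\ref{sec:veronese}. Lemma \ref{lem:points} now gives (1).
\end{proof}

Treating all degrees at once avoids a real difficulty on the boundary of the weight cone: condition (3) cannot be tested one ray at a time.

\begin{example}
Let $R=\KK[x,t^2x,y,ty]$ with $\deg x=(1,0)$, $\deg y=(0,1)$ and $\deg t=0$. For $a\geq0$ and $b\geq1$, the space $V_{(a,b)}$ consists of all polynomials of degree at most $2a+b$. On the ray $b=0$ we get the polynomial ring $\KK[x,t^2x]$. So $R_\tau$ is normal, with $\Proj R_\tau\cong\PP^1$, for every rational ray $\tau\subseteq\RR_{\geq0}^2$. However, $tx^\lambda$ lies in $\Frac R(\lambda M)$ and has its square in $R(\lambda M)$, while $tx^\lambda\notin R$. Thus no $R(\lambda M)$ is normal, and for $\KK$ as in Theorem \ref{thm:main}, $R$ is not homogeneously Khovanskii-finite.

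In particular, smoothness of all GIT quotients does not suffice, and normalization need not commute with restriction to a boundary ray. So Corollary 4.5 and Lemma 2.16(2) in the arXiv version of \cite{IW} need an additional hypothesis.
\end{example}

\section{Rational Curves}\label{sec:curves}

Now let $R$ be the homogeneous coordinate ring of an integral projective rational curve $Y$. Then $\Spec R$ is almost toric, with $M=\ZZ$ and $R_0=\KK$.

\begin{corollary}\label{cor:smooth}
For $\KK$ uncountable of characteristic zero, $R$ is homogeneously Khovanskii-finite precisely when $Y$ is smooth.
\end{corollary}
\begin{proof}
If $R(\lambda\ZZ)$ is normal, then so is $Y=\Proj R(\lambda\ZZ)$. If $Y$ is normal, then $R(\lambda\ZZ)$ is normal for large $\lambda$ \cite[II, Exercise 5.14]{hartshorne}. Apply Theorem \ref{thm:main}.
\end{proof}

Rational plane curves of degree $d$ are parametrized by triples $f=(f_0,f_1,f_2)$ of binary forms of degree $d$, and these triples form an affine space of dimension $3d+3$. \emph{Very general} means that $f$ avoids a countable union of proper closed subsets. A general $f$ is a general plane projection of the rational normal curve. It therefore has no base points and maps $\PP^1$ birationally onto a curve with $(d-1)(d-2)/2$ nodes \cite[IV, \S3]{hartshorne}. The homogeneous coordinate ring of this curve is $R=\KK[f_0,f_1,f_2]$.

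\begin{theorem}\label{thm:plane}
Let $\Char\KK=0$ and $d\geq4$. For very general $f$, no full rank homogeneous valuation of $R$ is Khovanskii-finite.
\end{theorem}
\begin{proof}
Let $f$ be general as above, and suppose that $R$ has such a valuation. By Lemma \ref{lem:points}, some $\nu_Q$ is Khovanskii-finite. Let $\ell$ be a linear form vanishing at $Q$. Then $\ell^d$ lies in $\Frac R$ because $f$ is birational, and it is integral over $R$ because $f$ has no base points. By Lemmas \ref{lem:integral} and \ref{lem:gordan}, $\nu_Q(\ell^{dk})\in S_Q$ for some $k\geq1$. A binary form of degree $dk$ vanishing to order $dk$ at $Q$ is a scalar multiple of $\ell^{dk}$. Hence $\ell^{dk}=P(f)$ for a ternary form $P$ of degree $k$.

Let $a\neq b$ be the preimages of a node, and lift them to vectors $\hat a,\hat b\in\KK^2$ with $f(\hat a)=f(\hat b)$. Then $\ell(\hat a)^{dk}=\ell(\hat b)^{dk}$. The form $\ell$ cannot vanish at both vectors, so it vanishes at neither, and $\ell(\hat b)/\ell(\hat a)$ is a root of unity. Since $d\geq4$, there are at least two nodes. We thus find five distinct points $Q,a_1,b_1,a_2,b_2$ of $\PP^1$ and roots of unity $\zeta_1,\zeta_2$ with
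\[
\frac{f_j}{\ell^d}(a_i)=\zeta_i\,\frac{f_j}{\ell^d}(b_i),\qquad i=1,2,\quad j=0,1,2.
\]
Once the points and roots of unity are fixed, these are six linear conditions on $f$. They are independent, because a form of degree $d\geq3$ can take arbitrary values at four distinct points. Letting the five points vary, we see that $f$ lies in a constructible set of dimension at most $5+(3d+3)-6=3d+2$, depending only on $(\zeta_1,\zeta_2)$. There are countably many such pairs, so a very general $f$ lies in none of these sets.
\end{proof}

\end{document}
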